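\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Bounds for Edge Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind(k,\ell)$ be the largest limiting fraction of $k$-vertex subsets of a large graph that span exactly $\ell$ edges. We prove that $\ind(k,\ell)\le 3/4$ for every $k$ and every $0<\ell<\binom k2$, with equality only when $k=3$. This confirms a suggestion of Alon, Hefetz, Krivelevich and Tyomkyn. We also compute $\ind(k,\ell)$ exactly at $\ell=a(k-a)$ and $\ell=a(k-a)+\binom a2$, for fixed $a$ and all large $k$. It follows that for large $k$ the largest non-trivial edge-inducibility is $\ind(k,1)$, which answers a question of Jain, Kwan, Mubayi and Tran in this range. The proof of the exact values applies the degree decomposition of Bhattacharya, Mukherjee and Mukherjee for Bernoulli quadratic forms to a graph with optimal vertex weights.
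\end{abstract}

\maketitle

\section{Introduction}

Sample $k$ points independently from a population, and count those that have a given property. The count is binomial, so it takes any value other than $0$ and $k$ with probability at most $1/2$. This is attained at $k=2$, and the best constant decreases to $1/e$ as $k\to\infty$.

We study the same problem for a property of \emph{pairs}. Let $N(n,k,\ell)$ be the maximum, over all graphs on $n$ vertices, of the number of $k$-vertex subsets spanning exactly $\ell$ edges. The ratio $N(n,k,\ell)/\binom nk$ is non-increasing in $n$, and its limit
\[
\ind(k,\ell):=\lim_{n\to\infty}\frac{N(n,k,\ell)}{\binom nk}
\]
is the \emph{edge-inducibility}, introduced by Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT}. Taking complements gives $\ind(k,\ell)=\ind(k,\binom k2-\ell)$. The values $\ell=0$ and $\ell=\binom k2$ give $\ind(k,\ell)=1$, and we call all other values \emph{non-trivial}. For pairs the bound $1/2$ is false:
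\begin{enumerate}
\item[(1)] In two disjoint cliques of equal size, three random vertices span exactly one edge with limiting probability $3/4$. Goodman's theorem \cite{Goodman} shows that $\ind(3,1)=3/4$.
\item[(2)] In a balanced complete bipartite graph, five random vertices span exactly six edges with limiting probability $5/8$.
\end{enumerate}
\emph{How large can $\ind(k,\ell)$ be when $\ell$ is non-trivial?} We determine the maximum over all pairs $(k,\ell)$ (Theorem \ref{thm:main}), and the maximum over $\ell$ for each large $k$ (Corollary \ref{cor:max}). The second result rests on an exact formula for infinitely many edge-inducibilities (Theorem \ref{thm:exact}).

\subsection{The Largest Edge-Inducibility}

It was proved in \cite{AHKT} that $\ind(k,\ell)\le1-\varepsilon$ for all non-trivial $\ell$ and some absolute $\varepsilon>0$. The same paper suggested that the true maximum might be $3/4$, and the problem is raised again in \cite[Section 1.1]{JKMT}.

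Most later work concerns large $k$. The bound $1/e+o(1)$ conjectured in \cite{AHKT} follows from the papers of Kwan, Sudakov and Tran \cite{KST}, Fox and Sauermann \cite{FS}, and Martinsson, Mousset, Noever and Truji\'c \cite{MMNT}. It was extended to hypergraphs in \cite{JKMT} and refined in \cite{GK,KS,Ueltzen}. For small samples, Bodn\'ar and Pikhurko \cite{BP} settled a number of cases with $k\le7$ by flag algebras. Our first theorem holds for every $k$.

\begin{thm}\label{thm:main}
For all $k\ge3$ and $0<\ell<\binom k2$,
\[
\ind(k,\ell)\le\frac34 .
\]
Equality holds for $k=3$, and $\ind(k,\ell)\le0.735$ for $k\ge4$.
\end{thm}

The proof loosely resembles an idea of Bhattacharya, Mukherjee and Mukherjee \cite{BMM}, who described the limit laws of the number of edges in a sparse random vertex sample. They split the graph at the degree at which a vertex expects a bounded number of sampled neighbours. A high-degree vertex acts on the rest of the sample through a linear statistic. Among the low-degree vertices, pairs of edges with a common endpoint are negligible, and the edges appear like Poisson events. Extremal problems are not considered in \cite{BMM}.

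For Theorem \ref{thm:main} we make a split at an exact threshold, and apply it to the \emph{difference} of two neighbourhoods. After the vertex weights have been optimized there are two cases:
\begin{itemize}
\item \emph{Some two neighbourhoods differ on a set of measure at least $1/(k-1)$.} Exchanging the two vertices changes the edge count by a linear statistic, which is non-zero with probability at least $0.53$. By optimality, this one pair controls the whole graph.
\item \emph{All neighbourhoods differ on less than $1/(k-1)$.} We expose the sample one vertex at a time, and pair the first vertex that stops it from being empty or complete with a vertex of different degree. This again produces a linear statistic.
\end{itemize}

\subsection{Exact Values for Large Samples}

Liu, Mubayi and Reiher \cite[Theorem 1.13]{LMR} proved that
\begin{equation}\label{eq:LMR}
\ind(k,1)=\max_{q\in\mathbb N,\ q\ge k-1}\ \binom k2\frac1q\prod_{i=1}^{k-2}\Big(1-\frac iq\Big).
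\end{equation}
For fixed $a\geq1$, Grebennikov and Kwan \cite[Theorem 1.4]{GK} showed that $\ind(k,a(k-a))$ and $\ind(k,a(k-a)+\binom a2)$ both converge to $a^ae^{-a}/a!$. We remove the error term.

\begin{thm}\label{thm:exact}
Fix an integer $a\ge1$, and let $k$ be sufficiently large in terms of $a$. Then
\begin{equation}\label{eq:exact0}
\ind\big(k,a(k-a)\big)=\max_{0\le w\le1}\binom ka\Big\{w^a(1-w)^{k-a}+w^{k-a}(1-w)^a\Big\}.
\end{equation}
If $a\ge2$, then also
\begin{equation}\label{eq:exact1}
\ind\Big(k,a(k-a)+\binom a2\Big)=\binom ka\Big(\frac ak\Big)^a\Big(1-\frac ak\Big)^{k-a}.
\end{equation}
\end{thm}

Here we use the decomposition of \cite{BMM} into high--high, high--low and low--low edges. We also use the second moment estimate behind its Poisson component, applied to the pairs on which a near-optimal graph differs from the optimal one.

\subsection{Consequences}

The \emph{inducibility} $\ind(H)$ of a $k$-vertex graph $H$ is the largest limiting fraction of $k$-vertex subsets that induce $H$ \cite{PG}.

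\begin{cor}\label{cor:ind}
If $H$ is neither complete nor empty, then $\ind(H)\le3/4$, with equality if and only if $H$ has three vertices.
\end{cor}

Jain, Kwan, Mubayi and Tran \cite[Section 1.1]{JKMT} asked for the exact maximum over non-trivial $\ell$ for each $k$, and whether it is always attained at $\ell=1$. For graphs the latter fails at $k=5$ (Example \ref{ex:five}), but it is eventually true.

\begin{cor}\label{cor:max}
For all sufficiently large $k$, the maximum of $\ind(k,\ell)$ over $0<\ell<\binom k2$ is given by \eqref{eq:LMR}. It is attained only at $\ell=1$ and $\ell=\binom k2-1$.
\end{cor}

\begin{remark}
The proof of Theorem \ref{thm:main} is self-contained. Theorem \ref{thm:exact} uses one anticoncentration inequality from \cite{GK}, and Corollary \ref{cor:max} uses the main theorem of that paper. Both are stated where they are needed. We give no explicit threshold for $k$ in these two results, and we do not claim that $0.735$ is optimal. The questions in \cite{JKMT} are also posed for hypergraphs, which we do not treat.
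\end{remark}

\subsection{Organization}
Section \ref{sec:examples} introduces weighted graphs and gives the extremal examples. Theorems \ref{thm:main} and \ref{thm:exact} are proved in Sections \ref{sec:main} and \ref{sec:exact}, and the corollaries in Section \ref{sec:cor}. Appendix \ref{sec:app} contains two estimates for linear statistics.

\section{Weighted Graphs and Examples}\label{sec:examples}

\begin{defn}
A \emph{weighted graph} $G=(V,A,\mu)$ consists of a finite set $V$, a symmetric function $A:V^2\to\{0,1\}$, and a probability measure $\mu$ on $V$ with full support. Loops $A(u,u)=1$ are allowed. For $X_1,X_2,\dots$ i.i.d.\ with law $\mu$, put
\[
T_k:=\sum_{1\le i<j\le k}A(X_i,X_j),\qquad p(G):=\P(T_k=\ell).
\]
The \emph{degree} of $u\in V$ is $d(u):=\E A(u,X_1)$. For a sequence $S=(v_1,\dots,v_t)$ with $t\le k$, write
\[
\pi(S):=\P(T_k=\ell\mid X_1=v_1,\dots,X_t=v_t).
\]
We say that $G$ is \emph{balanced} if $\pi(u)=p(G)$ for every $u\in V$.
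\end{defn}

The next observation is a form of Zykov symmetrization \cite{Zykov}. Such arguments are standard for inducibility problems; see \cite{AHKT,BS}.

\begin{obs}\label{obs:balanced}
$\ind(k,\ell)$ is the supremum of $p(G)$ over all weighted graphs, and also over all balanced weighted graphs.
\end{obs}

\begin{proof}
Replace each $u\in V$ by $\lfloor\mu(u)n\rfloor$ vertices, and join two distinct new vertices according to $A$. Letting $n\to\infty$ gives $\ind(k,\ell)\ge p(G)$. Conversely, in an $n$-vertex graph with uniform weights, $X_1,\dots,X_k$ are distinct except with probability at most $\binom k2/n$. This proves the first assertion.

For fixed $(V,A)$, the quantity $p(G)$ is a homogeneous polynomial of degree $k$ in the weights, with $\partial p/\partial\mu(u)=k\pi(u)$. Maximize it over the simplex and delete the vertices of weight zero. The remaining partial derivatives are equal, so $\pi(u)$ is constant. Its $\mu$-average is $p(G)$.
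\end{proof}

\begin{example}[Disjoint Cliques]\label{ex:cliques}
Take $q$ vertices of weight $1/q$, with $A(u,v)=\one\{u=v\}$. Then
\[
\P(T_k=1)=\binom k2\frac1q\prod_{i=1}^{k-2}\Big(1-\frac iq\Big).
\]
For $k=3$ and $q=2$ this is $3/4$. For $q=\binom k2$ its logarithm is
\[
-\sum_{i=1}^{k-2}\frac iq-\sum_{i=1}^{k-2}\frac{i^2}{2q^2}+O(k^{-2})=-1+\frac2k-\frac2{3k}+O(k^{-2}).
\]
Therefore
\begin{equation}\label{eq:one}
\ind(k,1)\ge\frac1e\Big(1+\frac4{3k}-O(k^{-2})\Big).
\end{equation}
\end{example}

\begin{example}[A Set of High-Degree Vertices]\label{ex:hub}
Take two adjacent vertices of weights $w$ and $1-w$, and let $b\in\{0,1\}$. Put a loop at the first vertex if $b=1$, and no other loops. Then
\[
T_k=N(k-N)+b\binom N2,\qquad N\sim\Bin(k,w).
\]
Taking $b=0$ gives the lower bound in \eqref{eq:exact0}. Taking $b=1$ and $w=a/k$ gives the lower bound in \eqref{eq:exact1}.
\end{example}

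\begin{example}[Small Samples]\label{ex:five}
For $k=5$, $b=0$ and $w=1/2$, Example \ref{ex:hub} gives $\ind(5,6)\ge5/8$. The maximum in \eqref{eq:LMR} is attained at $q=8$, so $\ind(5,1)=525/1024<5/8$. Hence Corollary \ref{cor:max} does not hold for every $k$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $u,v\in V$, define
\[
\sigma(u,v):=\mu\{x:A(u,x)\ne A(v,x)\}.
\]
For a sequence $S=(v_1,\dots,v_t)$, put $\deg_S(x):=\sum_{i=1}^tA(v_i,x)$, and write $Sx$ for $S$ with $x$ appended. If $S$ has length $t$ with $0\le t\le k-1$, then
\begin{equation}\label{eq:swap}
\pi(Su)+\pi(Sv)\le1+\P\Big(\sum_{i=t+2}^k\big(A(u,X_i)-A(v,X_i)\big)=\deg_S(v)-\deg_S(u)\Big).
\end{equation}
Indeed, complete both sequences with the same points $X_{t+2},\dots,X_k$. If both completions span $\ell$ edges, then the event on the right occurs. The summands in \eqref{eq:swap} are i.i.d.\ in $\{-1,0,1\}$, and each is non-zero with probability $\sigma(u,v)$.

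Assume for now that $k\ge4$ and that $\ell$ is non-trivial. We treat the two cases described in the introduction, and return to $k=3$ in Section \ref{sec:finish}.

\subsection{Two Distant Neighbourhoods}

\begin{lem}\label{lem:far}
If $G$ is balanced and $\sigma(u,v)\ge1/(k-1)$ for some $u,v\in V$, then $p(G)\le0.735$.
\end{lem}

\begin{proof}
Apply \eqref{eq:swap} with $S$ empty. The left side is $2p(G)$. By Lemma \ref{lem:linear}(a) with $j=k-1$, the right side is at most $1.47$.
\end{proof}

\subsection{All Neighbourhoods Close}

Throughout this subsection we assume that
\begin{equation}\label{eq:close}
\sigma(u,v)<\frac1{k-1}\qquad\text{for all }u,v\in V.
\end{equation}
Call $s$ the \emph{majority value} of a function $f$ on $V$ if $\mu\{f=s\}>1/2$. There is at most one such value.

\begin{obs}\label{obs:coupling}
For every function $f$ on $V$ there is a random pair $(Y,Y')$, with both marginals equal to $\mu$, such that $f(Y)=f(Y')$ only if this common value is the majority value of $f$.
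\end{obs}

\begin{proof}
Represent the vertices by half-open arcs of lengths $\mu(u)$ partitioning a circle of length one, so that each level set of $f$ is an arc. Let $Y$ and $Y'$ be the vertices at a uniform point and at its antipode. A half-open arc of length at most $1/2$ contains no antipodal pair.
\end{proof}

\begin{obs}\label{obs:majority}
If $S=(v_1,\dots,v_t)$ with $1\le t\le k-1$, then $\deg_S$ has no majority value other than $0$ or $t$.
\end{obs}

\begin{proof}
This is clear for $t=1$. Let $t\ge2$. A majority value in $\{1,\dots,t-1\}$ would give
\[
\frac{t-1}2<\E\big[\deg_S(X_1)\,(t-\deg_S(X_1))\big]=\sum_{i<j}\sigma(v_i,v_j)<\frac{t(t-1)}{2(k-1)}\le\frac{t-1}2,
\]
which is impossible.
\end{proof}

The next proof combines sequential exposure, which was used for edge statistics in \cite{MMNT}, with pairing of vertices, which was used in \cite{KST}. Here the pairing at each step depends on the vertices already exposed.

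\begin{lem}\label{lem:close}
Under \eqref{eq:close}, $p(G)\le13/18$.
\end{lem}

\begin{proof}
Let $1\le t\le k-1$ and $\varepsilon\in\{0,1\}$. Call $S=(v_1,\dots,v_t)$ \emph{plain of type $\varepsilon$} if
\begin{enumerate}
\item[(i)] $A(v_i,v_j)=\varepsilon$ for all $i<j$, and
\item[(ii)] $\deg_S$ has no majority value other than $\varepsilon t$.
\end{enumerate}
Every sequence of length one is plain of some type. It therefore suffices to prove that $\pi(S)\le13/18$ for every plain $S$. We use downward induction on $t$.

Take $(Y,Y')$ from Observation \ref{obs:coupling} with $f=\deg_S$. Then
\[
\pi(S)=\E\Big[\frac{\pi(SY)+\pi(SY')}2\Big].
\]
We bound the expression in brackets for each outcome $(y,y')$.

\emph{Case 1: $\deg_S(y)\ne\deg_S(y')$.} The sum in \eqref{eq:swap} has $j=k-t-1\le k-2$ terms, and it is required to take a given non-zero value. By \eqref{eq:close},
\[
\sigma(y,y')<\frac1{k-1}\le\min\Big\{\frac13,\frac1{j+1}\Big\}.
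\]
Lemma \ref{lem:linear}(b) bounds the expression by $\frac12(1+\frac49)=\frac{13}{18}$.

\emph{Case 2: $\deg_S(y)=\deg_S(y')$.} This common value is the majority value, so it equals $\varepsilon t$ by (ii). Hence $Sy$ satisfies (i). If $t+1=k$, then $Sy$ spans $0$ or $\binom k2$ edges, and $\pi(Sy)=0$.

Suppose that $t+1\le k-1$. We check (ii) for $Sy$. If $\deg_{Sy}$ has a majority value $s$, then $s\in\{0,t+1\}$ by Observation \ref{obs:majority}. The sets $\{\deg_S=\varepsilon t\}$ and $\{\deg_{Sy}=s\}$ both have measure greater than $1/2$, so they intersect. Thus $s\in\{\varepsilon t,\varepsilon t+1\}$. Since $t\ge1$, these two conditions force $s=\varepsilon(t+1)$. So $Sy$ is plain, and $\pi(Sy)\le13/18$ by induction. The same argument applies to $y'$.
\end{proof}

\subsection{Completing the Proof}\label{sec:finish}

For $k\ge4$, Lemmas \ref{lem:far} and \ref{lem:close} give $p(G)\le\max\{0.735,13/18\}=0.735$ for every balanced $G$. Now apply Observation \ref{obs:balanced}.

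For $k=3$ we recall Goodman's argument \cite{Goodman}. Count the indices of the sample that are incident with one edge and one non-edge. There are two if $T_3\in\{1,2\}$, and none otherwise. Therefore
\[
\P(T_3\in\{1,2\})=3\,\E\big[d(X_1)(1-d(X_1))\big]\le\tfrac34 .
\]
Example \ref{ex:cliques} and its complement give equality for $\ell=1$ and $\ell=2$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Fix $a\ge1$ and $b\in\{0,1\}$, with $b=0$ if $a=1$, and put $\ell=a(k-a)+b\binom a2$. Let $\beta_k$ be the right side of \eqref{eq:exact0} if $b=0$, and of \eqref{eq:exact1} if $b=1$. Example \ref{ex:hub} gives $\ind(k,\ell)\ge\beta_k$.

Write $\lambda_j:=j^je^{-j}/j!$. This sequence is strictly decreasing, and $\P(\Pois(h)=j)\le\lambda_j$ with equality only at $h=j$. Taking $w=a/k$ shows that $\beta_k\ge\lambda_a-o(1)$.

Suppose that $\ind(k,\ell)>\beta_k$ for infinitely many $k$. By Observation \ref{obs:balanced}, for these $k$ there are balanced weighted graphs $G=G_k$ with
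\begin{equation}\label{eq:contra}
p(G)>\beta_k .
\end{equation}
All limits are taken along this sequence, and we pass to subsequences freely. An event holds \emph{with high probability} if its probability tends to one.

Split the vertices by degree:
\[
V^+:=\{u:d(u)>k^{-1/2}\},\qquad V^-:=V\setminus V^+,\qquad w:=\mu(V^+).
\]
Let $N$ be the number of $i\le k$ with $X_i\in V^+$. Call a pair $(u,v)$ \emph{defective} if one of the following holds:
\begin{itemize}
\item[--] both vertices are in $V^-$, and $A(u,v)=1$;
\item[--] exactly one of them is in $V^+$, and $A(u,v)=0$;
\item[--] $a\ge2$, both vertices are in $V^+$, and $A(u,v)\ne b$.
\end{itemize}
Let $D$ be the number of pairs $i<j\le k$ for which $(X_i,X_j)$ is defective. The proof has four steps.
\begin{enumerate}
\item[(1)] Section \ref{sec:step1} shows that $V^+$ is small and that $V^-$ spans few edges.
\item[(2)] Section \ref{sec:step2} shows that $N$ is asymptotically $\Pois(a)$, and that $D=0$ with high probability.
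\item[(3)] Section \ref{sec:step3} uses balance to show that \emph{every} vertex lies in few defective pairs.
\item[(4)] Section \ref{sec:step4} shows that correcting the defective pairs does not decrease $p(G)$, which leads to a contradiction with \eqref{eq:contra}.
\end{enumerate}

\subsection{Bounds on the Two Parts}\label{sec:step1}

The following is the case $n=2k$ of \cite[Corollary 2.7]{GK}, which is derived from results in \cite{JKMT,KS}.

\begin{lem}[\cite{GK}]\label{lem:GK}
There are absolute constants $\delta_0,C_0>0$ with the following property. If a graph on $2k$ vertices has a matching of size $m$, and $\ell\le\delta_0k^2$, then a uniformly random set of $k$ vertices spans exactly $\ell$ edges with probability at most $C_0/\sqrt m$.
\end{lem}

\begin{lem}\label{lem:parts}
We have $w=O(1/k)$ and
\begin{equation}\label{eq:lowlow}
\P\big(X_1,X_2\in V^-,\ A(X_1,X_2)=1\big)=O(k^{-3/2}).
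\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph on $\{1,\dots,2k\}$ in which distinct $i,j$ are adjacent when $A(X_i,X_j)=1$. By exchangeability, $p(G)$ is the probability that a uniformly random $k$-subset spans $\ell$ edges of $\Gamma$. By Lemma \ref{lem:GK} and \eqref{eq:contra}, there is a constant $m$ such that, for large $k$,
\begin{equation}\label{eq:nomatching}
\P(\Gamma\text{ has no matching of size }m)\ge\lambda_a/2 .
\end{equation}
Choose a constant $K$ with $(m+1)\P(\Bin(k,K/k)<m)<\lambda_a/2$ for all large $k$, and put $U:=\{u:d(u)>K/k\}$.

Suppose that $\mu(U)\ge K/k$. With probability greater than $1-\lambda_a/2$, at least $m$ of the first $k$ points lie in $U$, and each of the first $m$ of these has at least $m$ neighbours among the last $k$ points. A greedy choice then gives a matching of size $m$, contrary to \eqref{eq:nomatching}. Hence $\mu(U)<K/k$. Since $V^+\subseteq U$ for large $k$, we obtain $w=O(1/k)$.

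Let $Z$ count the edges $ij$ of $\Gamma$ with $X_i,X_j\notin U$. Let $Z_2$ count the unordered pairs of such edges that share an endpoint. The degree bound outside $U$ gives
\[
\E Z_2\le2K\,\E Z,\qquad \Var Z\le\E Z+2\E Z_2\le(1+4K)\E Z .
\]
Suppose that $\E Z\to\infty$ along a subsequence. By the inequalities of Chebyshev and Markov, with probability at least $1-\lambda_a/4-o(1)$ we have $Z\ge\E Z/2$ and $Z_2\le(8K/\lambda_a)\E Z$. Tur\'an's theorem, applied to the line graph, then gives a matching of size at least $Z^2/(Z+2Z_2)\to\infty$. This again contradicts \eqref{eq:nomatching}, so $\E Z=O(1)$.

Thus the edges avoiding $U$ contribute $O(k^{-2})$ to \eqref{eq:lowlow}. The edges with an endpoint in $U\cap V^-$ contribute at most $2\mu(U)k^{-1/2}=O(k^{-3/2})$.
\end{proof}

\subsection{The Limiting Structure}\label{sec:step2}

If $w=0$, then \eqref{eq:lowlow} gives $\E T_k=O(\sqrt k)$, which is incompatible with \eqref{eq:contra} for large $k$. We may therefore define $\mu^+$ and $\mu^-$ by conditioning $\mu$ on $V^+$ and $V^-$. The first paragraph of the next proof is a version of the antichain argument in \cite{GK}.

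\begin{lem}\label{lem:structure}
Along a subsequence, $kw\to a$, $p(G)\to\lambda_a$ and $\P(D\ge1)\to0$.
\end{lem}

\begin{proof}
Let $u_1,u_2,\dots$ have law $\mu^+$ and let $y_1,y_2,\dots$ have law $\mu^-$, all independent. Let $R_j$ be the number of edges spanned by $u_1,\dots,u_j,y_1,\dots,y_{k-j}$. Pass to a subsequence on which $kw\to h<\infty$ and $\P(R_j=\ell)\to g_j$ for every fixed $j$. Then
\[
\lambda_a\le\lim p(G)=\sum_{j\ge0}\P(\Pois(h)=j)\,g_j .
\]
By \eqref{eq:lowlow}, the expected number of edges among $y_1,\dots,y_k$ is $O(\sqrt k)$. Hence $g_j=0$ for $j<a$. To pass from $R_j$ to $R_{j+1}$ we replace $y_{k-j}$ by $u_{j+1}$. With high probability the first has at most $j$ neighbours in the sample, by \eqref{eq:lowlow}, while the second has at least $\sqrt k/2$. So $R_{j+1}>R_j$ with high probability for each fixed $j$, and therefore $\sum_jg_j\le1$. The properties of $\lambda_j$ now force
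\[
h=a,\qquad g_a=1,\qquad p(G)\to\lambda_a .
\]

Put $n=k-a$ and $\mathcal S=(u_1,\dots,u_a,y_1,\dots,y_n)$. We claim that with high probability $\mathcal S$ has no defective pair. Take further independent points $y_1',\dots,y_n'$ with law $\mu^-$. For $s\in\{0,1\}^n$, let $f(s)$ be the number of edges after replacing $y_i$ by $y_i'$ whenever $s_i=1$. Then $f$ is a polynomial of degree at most two. A non-zero multilinear polynomial of degree at most two is non-zero on at least a quarter of $\{0,1\}^n$.\footnote{Choose a monomial of maximal degree and fix all the other variables. The coefficient of that monomial is unchanged, so the restriction is non-zero at one of at most four points. See \cite[Proposition 1.9]{FKS} for a related bound.} Each $f(s)$ has the law of $R_a$. Therefore
\begin{equation}\label{eq:constant}
\P(f\not\equiv\ell)\le4\,\P(R_a\ne\ell)\to0 .
\end{equation}

\emph{Pairs in $V^-$.} Suppose that $A(y_i,y_j)=1$ for some $i<j\le n$, and take the first such pair. Given $\mathcal S$, with probability $1-O(k^{-1/2})$ the pairs $(y_i',y_j)$, $(y_i,y_j')$ and $(y_i',y_j')$ are non-edges, because degrees in $V^-$ are at most $k^{-1/2}$. The coefficient of $s_is_j$ in $f$ is then $1$. By \eqref{eq:constant}, with high probability $y_1,\dots,y_n$ span no edge.

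\emph{Pairs between $V^+$ and $V^-$.} Let $c(y)$ be the number of $j\le a$ with $A(u_j,y)=0$. If $R_a=\ell$ and the $y_i$ span no edge, then $\sum_{i\le n}c(y_i)\le\binom a2$. This holds with high probability, and the summands are i.i.d.\ given $u_1,\dots,u_a$. Hence $\mu^-\{c\ge1\}\to0$ in probability.

Suppose that some $c(y_i)\ge1$, and take the first such $i$. This index is independent of the primed points. Except on an event of probability $o(1)$, we therefore have $c(y_i')=0$, and by \eqref{eq:lowlow} the point $y_i'$ has no neighbour among $y_1,\dots,y_n$. If also the $y_j$ span no edge, then replacing $y_i$ by $y_i'$ increases the edge count by $c(y_i)\geq 1$. By \eqref{eq:constant}, with high probability $c(y_i)=0$ for all $i\le n$.

\emph{Pairs in $V^+$.} It follows that with high probability $u_1,\dots,u_a$ span $\ell-an=b\binom a2$ edges. This proves the claim.

Finally, $N$ is tight. Given $N=j$, all pairs of the sample that could be defective are covered by $O_j(1)$ subsamples, each with at most $a$ points in $V^+$ and at most $n$ points in $V^-$. Each of these has the law of a subsample of $\mathcal S$. Hence $\P(D\ge1)\to0$.
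\end{proof}

\subsection{From Typical Vertices to All Vertices}\label{sec:step3}

\begin{lem}\label{lem:all}
We have
\[
\theta:=k\max_{u\in V}\mu\{v:(u,v)\text{ is defective}\}\to0 .
\]
\end{lem}

\begin{proof}
Let $u=u_k$ attain the maximum. Let $\alpha$ and $\gamma$ be the measures of its neighbourhood under $\mu^-$ and $\mu^+$, respectively. We compute $\pi(u)$.

By Lemma \ref{lem:structure}, with high probability $X_2,\dots,X_k$ contain no defective pair, and the number $j$ of these points in $V^+$ is asymptotically $\Pois(a)$. For fixed $j$ they then span $jk+O_j(1)$ edges, and $u$ adds between $0$ and $k-1$ more. So only $j=a$ and $j=a-1$ contribute, and each has limiting probability $\lambda_a$. In these two cases $u$ must have exactly $a$ and $k-a+b(a-1)$ neighbours, respectively. Thus $\pi(u)=\lambda_a(P_1+P_2)+o(1)$, where, with independent binomials,
\begin{align*}
P_1&:=\P\big(\Bin(k-a-1,\alpha)+\Bin(a,\gamma)=a\big),\\
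P_2&:=\P\big(\Bin(k-a,\alpha)+\Bin(a-1,\gamma)=k-a+b(a-1)\big).
\end{align*}
Since $G$ is balanced, $\pi(u)=p(G)\to\lambda_a$. Hence $P_1+P_2\to1$.

We use two standard facts. If a sum of independent variables has an atom of mass $1-o(1)$, then so does each summand. If $\Bin(n,x)$ has an atom of mass $1-o(1)$ and $x\le1/2$, then $nx\to0$. It suffices to consider subsequences of the following two kinds.

If $\alpha\le1/2$, then $P_2\to0$ and $P_1\to1$. Hence $k\alpha\to0$, and then $\gamma\to1$. In particular $d(u)\le\alpha+w=O(1/k)$, so $u\in V^-$, and
\[
\theta\le k\alpha+kw(1-\gamma)\to0 .
\]
If $\alpha>1/2$, then $u\in V^+$, $P_1\to0$ and $P_2\to1$. Hence $k(1-\alpha)\to0$, and $\gamma\to b$ if $a\ge2$. Therefore
\[
\theta\le k(1-\alpha)+kw\,|\gamma-b|\,\one\{a\ge2\}\to0. \qedhere
\]
\end{proof}

\subsection{Completing the Proof}\label{sec:step4}

Put $M:=\E D$. Two distinct defective pairs in the sample are either disjoint or share one index. Hence
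\[
\E[D(D-1)]\le M^2+2\theta M .
\]
By the Cauchy--Schwarz inequality, $\P(D\ge1)\ge M/(1+M+2\theta)$. Lemmas \ref{lem:structure} and \ref{lem:all} therefore give
\begin{equation}\label{eq:second}
M\to0,\qquad\E[D(D-1)]=o(M).
\end{equation}

Flip $A$ on every defective pair, and let $T_k^0$ be the edge count of the same sample in the resulting graph. If $N=a$, then $T_k^0=\ell$. Moreover, for large $k$,
\begin{equation}\label{eq:gap}
|T_k^0-\ell|=1\quad\text{implies}\quad N\ge k-1 .
\end{equation}
To see this, suppose first that $a\ge2$. Then $T_k^0-\ell$ equals $(N-a)(k-a-N)$ if $b=0$, and $\binom{k-a}2-\binom{k-N}2$ if $b=1$. In both cases it is zero or has absolute value at least $k-2a-1$. If $a=1$, then $T_k^0=0$ for $N=0$, $T_k^0=\ell$ for $N=1$, and $T_k^0\ge2(k-2)$ for $2\le N\le k-2$. This proves \eqref{eq:gap}.

We have $T_k=T_k^0$ when $D=0$, and $|T_k-T_k^0|=1$ when $D=1$. Together with \eqref{eq:gap}, this gives
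\begin{equation}\label{eq:compare}
p(G)\le\P(T_k^0=\ell)-\P(N=a,\,D=1)+\P(D\ge2)+\E\big[D\,\one\{N\ge k-1\}\big].
\end{equation}
The third term is $o(M)$ by \eqref{eq:second}. The fourth is at most $M\,\P(\Bin(k-2,w)\ge k-3)=o(M)$.

A defective pair has $i\le\min\{a,2\}$ entries in $V^+$. Given such a pair in the sample, $N=a$ has probability $\P(\Bin(k-2,w)=a-i)$. This is at least a positive constant $c_a$, since $kw\to a$. Hence
\[
\P(N=a,\,D=1)\ge\E\big[D\,\one\{N=a\}\big]-\E[D(D-1)]\ge(c_a-o(1))M .
\]
Substituting in \eqref{eq:compare} gives $p(G)\le\P(T_k^0=\ell)$ for all large $k$.

If $a\ge2$, then $T_k^0$ has the law described in Example \ref{ex:hub}, and $\P(T_k^0=\ell)\le\beta_k$.

If $a=1$, the edges inside $V^+$ have not been changed, and we must still account for them. Let $\zeta_j$ be the probability that $j$ independent points with law $\mu^+$ span at least one edge. Every pair in $\{1,\dots,k\}$ avoids one of $1,2,3$, so $\zeta_k\le3\zeta_{k-1}$. The event $T_k^0=k-1$ requires $N\in\{1,k-1,k\}$. When $N=k-1$ it requires that the points in $V^+$ span no edge, and when $N=k$ that they span some edge. Therefore
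\[
\P(T_k^0=\ell)\le kw(1-w)^{k-1}+kw^{k-1}(1-w)(1-\zeta_{k-1})+3w^k\zeta_{k-1}\le\beta_k,
\]
because $3w\le k(1-w)$.

In both cases $p(G)\le\beta_k$, which contradicts \eqref{eq:contra}. \hfill$\Box$

\section{Proofs of Corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:ind}}
If $H$ has $k$ vertices and $\ell$ edges, then $\ind(H)\le\ind(k,\ell)$. For $k=3$ this is an equality, since a graph on three vertices is determined by its number of edges. Now apply Theorem \ref{thm:main}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:max}}
By taking complements we may assume that $1\le\ell\le\frac12\binom k2$. Grebennikov and Kwan \cite[Theorem 1.1]{GK} proved that, for sufficiently large $k$, every such $\ell\notin\{1,k-1\}$ satisfies $\ind(k,\ell)<0.33$. This is smaller than the bound in \eqref{eq:one}.

It remains to consider $\ell=k-1$. Apply \eqref{eq:exact0} with $a=1$, where by symmetry we may take $w\le1/2$. This gives
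\[
\ind(k,k-1)\le\Big(1-\frac1k\Big)^{k-1}+k2^{1-k}=\frac1e\Big(1+\frac1{2k}+O(k^{-2})\Big).
\]
Since $1/2<4/3$, it follows from \eqref{eq:one} that $\ind(k,k-1)<\ind(k,1)$ for large $k$. \hfill$\Box$

\appendix

\section{Point Probabilities of Linear Statistics}\label{sec:app}

\begin{lem}\label{lem:linear}
Let $\xi_1,\dots,\xi_j$ be i.i.d.\ in $\{-1,0,1\}$, with $\sigma:=\P(\xi_1\ne0)$, and let $L:=\xi_1+\dots+\xi_j$.
\begin{enumerate}
\item[(a)] If $j\ge3$ and $\sigma\ge1/j$, then $\P(L=0)\le0.47$.
\item[(b)] If $j\ge0$ and $\sigma\le\min\{1/3,1/(j+1)\}$, then $\P(L=s)\le4/9$ for every $s\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $B_n:=\P(\Bin(j,\sigma)=n)$ and $c_n:=\frac1{2\pi}\int_0^{2\pi}\cos^nt\,\mathrm dt$. Thus $c_n=2^{-n}\binom n{n/2}$ for even $n$, and $c_n=0$ for odd $n$. Given that exactly $n$ summands are non-zero, their sum vanishes with probability at most $c_n$, since equally likely signs maximize this probability. Hence
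\[
\P(L=0)\le\sum_nB_nc_n=\frac1{2\pi}\int_0^{2\pi}(1-\sigma+\sigma\cos t)^j\,\mathrm dt .
\]
If $\sigma\le1/2$, then $0\le1-\sigma+\sigma\cos t\le e^{-\sigma(1-\cos t)}$. Since $j\sigma\ge1$, the right side above is at most
\[
\frac1{2\pi}\int_0^{2\pi}e^{\cos t-1}\,\mathrm dt=\frac1e\sum_{n\ge0}\frac1{4^n(n!)^2}<0.47 .
\]
If $\sigma>1/2$, then $j\ge3$ gives $B_1\ge3B_0$ and $B_3\ge B_2/3$. In particular $B_2\le3/4$. Using $c_0=1$, $c_1=0$, $c_2=1/2$, and $c_n\le3/8$ for $n\ge3$, we get
\[
\sum_nB_nc_n\le\frac38+\frac{5B_0-3B_1+B_2}8\le\frac38+\frac3{32}<0.47 .
\]

(b) By symmetry let $s>0$. Condition on the set of indices at which the summand is $-1$. The number of summands equal to $+1$ is then $\Bin(i,x)$ for some $i\le j$, where
\[
x=\frac{\P(\xi_1=1)}{1-\P(\xi_1=-1)}\le\sigma,
\]
and it must take a given positive value. If $i\le1$, this has probability at most $1/3$.

Let $i\ge2$. Since $x\le1/(i+1)$, the mass function of $\Bin(i,x)$ is non-increasing, so the probability is at most $ix(1-x)^{i-1}$. This expression is increasing in $x$ on $[0,1/i]$. It is therefore at most $(i/(i+1))^i\le4/9$.
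\end{proof}

\end{document}
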